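\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

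\begin{document}
\title[Quotients of modular curves]{Equations for quotients of modular curves from an equivariant Fourier expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Box showed how to compute equations over $\Q$ for the quotient of a modular curve by a Galois-invariant group of modular automorphisms. We give a short proof that this can be done, under fewer hypotheses. It rests on a formula which turns modular symbols on $X(N)$ into $q$-expansions of cusp forms and commutes with $\SL_2(\Z)$.
\end{abstract}
\maketitle

\section{Introduction}
Let $G\subset \GL_2(\Z/N\Z)$ be a subgroup with surjective determinant that contains $-I$, and let $X_G/\Q$ be its modular curve. A matrix in $\GL_2^+(\Q)$ normalising the congruence subgroup of $G$ gives an automorphism of $X_G$, the best known examples being the Atkin--Lehner involutions. Let $\cA$ be a finite Galois-invariant group of such automorphisms. The main theorem of Box \cite[Theorem 3.4]{box} provides a terminating algorithm for finding a model of $X_G/\cA$ over $\Q$ when the genus is at least 2. It assumes that $J:=\smat{1}{0}{0}{-1}$ normalises $G$ and $\cA$, and that $\cA$ normalises a suitable group $\Gamma_0(M)$.

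In this paper we give a short proof of this result, without these assumptions (Theorem \ref{mainthm}). Box states his theorem for one specific procedure. Our Algorithm \ref{algmodel} accepts all of its inputs, meets the same output specification and has the same three stages: cusp forms, rational structure, equations. The simplification comes from replacing the subroutine that computes $q$-expansions and the action of matrices on them, and we make no claim about the subroutine that is replaced.

The difficulty is the following. On modular symbols one can compute the action of any element of $\SL_2(\Z)$, but to find equations one needs $q$-expansions. Hecke eigenvalues match eigensymbols with eigenforms only up to unknown scalars, and these scalars matter as soon as one takes linear combinations \cite[Section 3.5]{box}. Developing an idea of Cremona \cite{banwaitcode}, Box links the scalars of eigenforms that are twists of each other. He then shows that the relevant matrices preserve the resulting ``twist orbit spaces''. This takes the theory of newforms, the Atkin--Li theory of twists, Petersson adjoints of degeneracy maps, the description of the normaliser of $\Gamma_0(M)$, and a special set of generators for $\Gamma_0(M)$.

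We use none of these. After fixing notation in Section \ref{sec2}, we write down in Section \ref{sec3} maps $\Phi_x$ from the cohomology of $X(N)$ to $q$-expansions. They commute with $\SL_2(\Z)$ because of two elementary facts: the $m$th coefficient of $\om|T_n$ is symmetric in $m$ and $n$, and $T_m$ commutes with $\SL_2(\Z)$ when $m\equiv 1 \bmod N$. Every matrix in $\GL_2^+(\Q)$ is an element of $\SL_2(\Z)$ times a triangular matrix, so we obtain the action of $\cA$ as well. What remains, in Section \ref{sec4}, is linear algebra. Section \ref{sec5} contains two illustrations.

For $X_G$ itself there are other methods. Zywina \cite{zywina1}, extending work of Banwait and Cremona \cite{banwait}, recovers the action of $\SL_2(\Z)$ on cusp forms from numerical approximations and a bound on denominators. He also records a private observation of Loeffler that Atkin--Lehner operators can be computed algebraically from modular symbols. Assaf \cite{assaf} computes Hecke operators on modular symbols for arbitrary congruence subgroups, and passes to $q$-expansions through newforms and their twists. Brunault and Neururer \cite{brunault} and Zywina \cite{zywina2} use products of Eisenstein series; see Karabiyik \cite{karabiyik} for a recent application involving automorphisms. That approach depends on Khuri-Makdisi's theorem \cite{km} that these products span, whose proof uses the non-vanishing of $L$-functions. The spanning statement we need, Proposition \ref{mainprop} (c), is immediate. Finally, Dose, Lido and Mercuri \cite{dlm} give an algorithm for finding the modular automorphisms of $X_G$, which for us are part of the input.

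Our formula is a modification of the series $\sum_n \phi(T_nx)q^n$ of Manin \cite{manin} and Merel \cite{merel}. We first project the cycle $x$ onto an eigenspace of $\tau\mapsto\tau+1$, which imitates the construction of the Kirillov model from a Whittaker functional \cite{jl}. We have not found the resulting equivariance used in the literature on computing modular curves. The reduction to triangular matrices is standard (see e.g.\ \cite{belabas,leonhardt}), and the passage from $q$-expansions to equations follows Galbraith \cite{galbraith}. We have not implemented the algorithm, and do not claim that it is faster than the existing ones.

\section{Modular curves and their quotients}\label{sec2}
\subsection{Notation}
Fix $N\geq 1$. Put $\zeta:=\exp(2\pi i/N)$ and $k:=\Q(\zeta)$, and for $d\in(\Z/N\Z)^\times$ let $\sigma_d$ be the automorphism $\zeta\mapsto\zeta^d$ of $k$. It acts on power series through their coefficients. By $X(N)$ we mean the compact Riemann surface attached to $\Gamma(N)$. Its genus is denoted by $g_N$, and $q:=\exp(2\pi i\tau/N)$ is a local parameter at its cusp $\infty$. We write $U:=\smat{1}{1}{0}{1}$.

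We let all of $\GL_2(\Q)$ act on the upper half-plane: $\beta=\smat{a}{b}{c}{d}$ sends $\tau$ to
\[
\frac{a\tau+b}{c\tau+d}\;\text{ if }\det\beta>0,\qquad \frac{a\overline{\tau}+b}{c\overline{\tau}+d}\;\text{ if }\det\beta<0.
\]
The pull-back of a complex-valued function or 1-form $\om$ by $\beta$ is denoted by $\om|\beta$. This is a $\CC$-linear right action, and scalar matrices act trivially.

\subsection{The curves $X_G$ and $X_G/\cA$}\label{curvesec}
Let $\cF_N$ be the field of meromorphic functions on $X(N)$ whose expansion lies in $k((q))$. We use the following classical description of it \cite[Theorem 6.6 and Proposition 6.9]{shimura}. It is the function field of a model of $X(N)$ over $k$, and it is Galois over $\Q(j)$ with group $\GL_2(\Z/N\Z)/\{\pm I\}$. This group acts on the right by
\begin{equation}\label{galoisaction}
u|A=\sigma_d(u|\gamma),\quad\text{where } A\equiv\gamma\mat{1}{0}{0}{d} \bmod N \text{ and } \gamma\in\SL_2(\Z).
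\end{equation}
From now on, $G\subset\GL_2(\Z/N\Z)$ satisfies $-I\in G$ and $\det(G)=(\Z/N\Z)^\times$. The modular curve $X_G$ is the smooth projective curve over $\Q$ with function field $\cF_N^G$. Its complex points are $\Gamma_G\backslash X(N)$, where $\Gamma_G$ is the group of matrices in $\SL_2(\Z)$ that reduce into $G$.\footnote{The normalisation \eqref{galoisaction} is that of \cite{zywina1}. It belongs to the level structure $(1,0)\mapsto\tau/N$, $(0,1)\mapsto 1/N$ used in \cite[Section 2.4]{box}, since $\sigma_d$ takes the division value at $(a\tau+b)/N$ to the one at $(a\tau+db)/N$. In \cite[Section 3.1]{box} the two diagonal entries appear in the opposite order.}

Let $\mathcal{N}$ be the normaliser in $\mathrm{PGL}_2^+(\Q)$ of the image $\mathrm{P}\Gamma_G$ of $\Gamma_G$. Then $\mathcal{N}/\mathrm{P}\Gamma_G$ acts on $X_G(\CC)$. We fix a finite subgroup $\cA\subset\mathcal{N}/\mathrm{P}\Gamma_G$ which determines a $\mathrm{Gal}(\overline{\Q}/\Q)$-invariant subgroup of $\mathrm{Aut}_{\overline{\Q}}(X_G)$. Its individual elements need not be defined over $\Q$. The field $\overline{\Q}(X_G)^{\cA}$ is Galois-stable, so it descends to a subfield of $\Q(X_G)$. This subfield is the function field of the quotient
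\[
X:=X_G/\cA
\]
over $\Q$, and it consists of the elements of $\Q(X_G)$ that are fixed by $\cA$.

\section{Operators on spaces of 1-forms}\label{sec3}
\subsection{The regular 1-forms on the quotient}
Let $S$ be the space of holomorphic 1-forms on $X(N)$, that is, of weight 2 cusp forms for $\Gamma(N)$. Each $f\in S$ has an expansion $\sum_{n\geq1}c_n(f)q^n\,\dd q/q$. We write $S(k)$ for the set of those $f$ with all $c_n(f)\in k$.

Suppose that $\pi$ is a non-constant map of compact Riemann surfaces with ramification index $e$ at a point $P$. For a non-zero meromorphic $\ell$-fold differential $\eta$ on the target, we have
\begin{equation}\label{ramification}
\ord_P(\pi^*\eta)+\ell=e\,\big(\ord_{\pi(P)}(\eta)+\ell\big).
\end{equation}
In particular, a meromorphic 1-form is holomorphic if and only if its pull-back is.

\begin{lemma}\label{formslemma}
Formula \eqref{galoisaction} defines a $\Q$-linear action of $\GL_2(\Z/N\Z)$ on $S(k)$, and pull-back identifies $H^0(X,\Omega)$ with
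\[
\{f\in S(k) \;:\; f|A=f \text{ for all } A\in G,\;\; f|\alpha=f\text{ for all }\alpha\in\cA\}.
\]
\end{lemma}
\begin{proof}
The form $\dd j$ has rational coefficients and is fixed by $\SL_2(\Z)$. So $S(k)=S\cap\cF_N\,\dd j$ is the space of regular differentials of the function field $\cF_N/k$, and \eqref{galoisaction} describes the natural action $u\,\dd j\mapsto (u|A)\,\dd j$. This action preserves regularity, because $A$ preserves $k$ and permutes the places of $\cF_N/k$.

The $G$-invariant elements of $\cF_N\,\dd j$ are the rational 1-forms on $X_G$. Fix a non-constant $t\in\Q(X)$ and write such a form as $u\,\dd t$ with $u\in\Q(X_G)$. It is fixed by $\cA$ exactly when $u\in\Q(X)$. In that case, by \eqref{ramification}, it is regular on $X$ exactly when it lies in $S$.
\end{proof}

\subsection{Statement of the main theorem}
\begin{theorem}\label{mainthm}
Let $G$ and $\cA$ be as in Section \ref{curvesec}, and suppose that $X=X_G/\cA$ has genus $g\geq2$. Given generators of $G$ and $\cA$, Algorithm \ref{algmodel} terminates and returns a model of $X$ over $\Q$, together with the $q$-expansions of a $\Q$-basis of $H^0(X,\Omega)$ to any prescribed precision. It uses only exact arithmetic in cyclotomic fields.
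\end{theorem}
As in \cite{box}, the model is the canonical one if $X$ is not geometrically hyperelliptic. Otherwise it is a single equation in two variables, defining a curve birational to $X$ over $\Q$.

\begin{remark}
In \cite[Theorem 3.4]{box} one has $N=MK$ with $\gcd(M,K)=1$, and $G$ reduces to the Borel subgroup modulo $M$. The group $\cA$ lies in a certain subgroup $(\mathcal{N}_{\Gamma_0(M)}\cap\mathcal{N}_{G^h})/\mathrm{P}\Gamma_G$ of $\mathcal{N}/\mathrm{P}\Gamma_G$, and both $G$ and $\cA$ are normalised by $J$. Every pair $(G,\cA)$ allowed there is therefore allowed here.
\end{remark}

\subsection{Harmonic forms and homology}\label{homologysec}
Let $W:=S\oplus\overline{S}$ be the space of harmonic 1-forms on $X(N)$. The group $\SL_2(\Z)$ acts on both summands, so it commutes with the projection $\om\mapsto\om^{\hol}$ onto $S$. For rational $r>0$, put
\[
\ep_r:=\exp(2\pi i r\tau/N)\,\frac{\dd q}{q},\qquad \ep_{-r}:=\overline{\ep_r}.
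\]
Each $\om\in W$ has a unique expansion $\om=\sum_{n\in\Z\setminus\{0\}}c_n(\om)\ep_n$, and the terms with $n>0$ make up $\om^{\hol}$. For $a>0$, and for either sign of $r$ and of $d$, substitution gives
\begin{equation}\label{triangular}
\ep_r\Big|\mat{a}{b}{0}{d}=\frac{a}{|d|}\exp\Big(\frac{2\pi i rb}{Nd}\Big)\,\ep_{ra/d}.
\end{equation}
In particular, $c_n(\om|U)=\zeta^nc_n(\om)$ for all $n\neq0$.

By the Hodge decomposition, integration is a perfect bilinear pairing between $H_1(X(N),\CC)$ and $W$. The forms with rational periods thus make up a $\Q$-vector space $W_\Q$, dual to $H_1(X(N),\Q)$, with $W=W_\Q\otimes\CC$. We store an element of $W_\Q$ as its list of periods.

Homology is computed with modular symbols; see \cite[Section 1]{manin} or \cite[Chapter 2]{cremona}. We need only the following. One can compute a basis of $H_1(X(N),\Q)$ consisting of linear combinations of paths $\{r,s\}$ between cusps $r,s\in\mathbb{P}^1(\Q)$, and one can express in this basis any combination of such paths that is a cycle on $X(N)$.

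\subsection{Hecke operators}\label{heckesec}
To treat $S$ and $\overline{S}$ together, we allow Hecke operators of negative index.
\begin{definition}
For a non-zero integer $n$ and $\om\in W$, let
\[
\Delta_n:=\left\{\beta\in M_2(\Z) \;:\; \det\beta=n,\;\; \beta\equiv\smat{1}{0}{0}{n} \bmod N\right\},\qquad
\om|T_n:=\sum_{\beta\in\Gamma(N)\backslash\Delta_n}\om|\beta.
\]
\end{definition}
For $a$ coprime to $N$, choose $s_a\in\SL_2(\Z)$ with $s_a\equiv\smat{a^{-1}}{0}{0}{a}\bmod N$. A system of representatives for $\Gamma(N)\backslash\Delta_n$ is given by
\begin{equation}\label{reps}
s_a\mat{a}{bN}{0}{d},\qquad ad=n,\quad a>0,\quad \gcd(a,N)=1,\quad 0\leq b<|d|.
\end{equation}
This is \cite[Proposition 3.36]{shimura} when $n>0$, and the sign plays no role in the proof, which we recall. The matrices \eqref{reps} lie in $\Delta_n$. Given $\beta\in\Delta_n$, let $a>0$ be the greatest common divisor of the entries of its first column; it is coprime to $N$. The $\gamma\in\SL_2(\Z)$ for which $\gamma^{-1}\beta$ is upper triangular with positive top left entry are those whose first column is that of $\beta$ divided by $a$. Among these, the ones congruent to $s_a$ modulo $N$ form a single coset $\gamma\langle U^N\rangle$. For them $\gamma^{-1}\beta=\smat{a}{bN}{0}{d}$ with $b\in\Z$, and replacing $\gamma$ by $\gamma U^N$ replaces $b$ by $b-d$. So $\beta$ is equivalent to exactly one of the matrices \eqref{reps}.

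Right multiplication by $\Gamma(N)$ permutes $\Gamma(N)\backslash\Delta_n$, so $T_n$ acts on $W$. It preserves $S$ and $\overline{S}$ if $n>0$, and maps each into the other if $n<0$. Note that $T_1$ is the identity. For $\gamma\in\SL_2(\Z)$ and $n>0$, the operators $\gamma$ and $T_n$ are dual to the maps $\{r,s\}\mapsto\{\gamma r,\gamma s\}$ and $\{r,s\}\mapsto\sum_\beta\{\beta r,\beta s\}$ on homology. Hence they preserve $W_\Q$, and their matrices on $W_\Q$ can be computed.

\begin{lemma}\label{heckelemma}
Let $m$ and $n$ be non-zero integers.
\begin{itemize}
\item[(a)] For all $\om\in W$ we have $c_m(\om|T_n)=c_n(\om|T_m)$.
\item[(b)] If $m\equiv1\bmod N$, then $T_m$ commutes with the action of $\SL_2(\Z)$ on $W$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r$ be a non-zero integer. By \eqref{triangular}, the sum of $\ep_r|\smat{a}{bN}{0}{d}$ over $0\leq b<|d|$ is $a\,\ep_{ra/d}$ if $d\mid r$, and zero otherwise. So \eqref{reps} gives
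\[
c_m(\om|T_n)=\sum_{\substack{a>0,\; a\mid m,\; a\mid n\\ \gcd(a,N)=1}}a\,c_{mn/a^2}(\om|s_a),
\]
which is symmetric in $m$ and $n$. This proves (a).

If $m\equiv 1\bmod N$, then $\Delta_m$ is the set of integral matrices of determinant $m$ that are congruent to $I$. Conjugation by $\gamma\in\SL_2(\Z)$ preserves this set and $\Gamma(N)$, so it takes one system of representatives to another. Hence $\om|\gamma|T_m|\gamma^{-1}=\om|T_m$, which is (b).
\end{proof}

\subsection{Equivariant $q$-expansions}
\begin{definition}
For $x\in H_1(X(N),\CC)$ and $\om\in W$, define the formal series
\begin{equation}\label{phidef}
\Phi_x(\om):=\sum_{n\geq1}\left(\frac1N\sum_{\nu=0}^{N-1}\zeta^{-\nu}\int_x\om|T_n|U^\nu\right)q^n\,\frac{\dd q}{q}.
\end{equation}
\end{definition}
This is bilinear in $x$ and $\om$. If $x\in H_1(X(N),\Q)$ and $\om\in W_\Q$, then the integrals are rational numbers, which we can compute by Section \ref{heckesec}. In that case each coefficient of $\Phi_x(\om)$ is a computable element of $k$.

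\begin{proposition}\label{mainprop}
Let $x\in H_1(X(N),\CC)$ and $\om\in W$.
\begin{itemize}
\item[(a)] The series $\Phi_x(\om)$ is the expansion of an element of $S$.
\item[(b)] We have $\Phi_x(\om)|\gamma=\Phi_x(\om|\gamma)$ for all $\gamma\in\SL_2(\Z)$.
\item[(c)] There exists $x_0\in H_1(X(N),\CC)$ such that $\Phi_{x_0}(f)=f$ for all $f\in S$.
\end{itemize}
\end{proposition}
\begin{proof}
A harmonic form is determined by its expansion, so the functionals $c_m$ with $m\neq0$ span the dual of the finite-dimensional space $W$. We can therefore write $\int_x=\sum_m\lambda_mc_m$, a finite sum with $\lambda_m\in\CC$. As $c_m(\eta|U^\nu)=\zeta^{m\nu}c_m(\eta)$ for all $\eta\in W$, the average over $\nu$ in \eqref{phidef} removes the terms with $m\not\equiv1\bmod N$. By Lemma \ref{heckelemma} (a), the $n$th coefficient of $\Phi_x(\om)$ is then
\[
\sum_{m\equiv1\bmod N}\lambda_m\,c_m(\om|T_n)=\sum_{m\equiv1\bmod N}\lambda_m\,c_n(\om|T_m).
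\]
This says that
\begin{equation}\label{key}
\Phi_x(\om)=\sum_{m\equiv1\bmod N}\lambda_m\,(\om|T_m)^{\hol}.
\end{equation}
Part (a) follows. The $\lambda_m$ do not depend on $\om$, so (b) follows from Lemma \ref{heckelemma} (b). For (c), use the perfect pairing to choose $x_0$ with $\int_{x_0}=c_1$. Then \eqref{key} reads $\Phi_{x_0}(\om)=\om^{\hol}$.
\end{proof}

\begin{remark}
The numbers $\lambda_m$ play the part of the unknown scalars mentioned in the introduction. We never compute them, because the right-hand side of \eqref{key} is equivariant whatever their values are. Nor do we compute $x_0$, or any $T_m$ with $m<0$.
\end{remark}

\section{Algorithms}\label{sec4}
\subsection{Computing cusp forms and their translates}
We begin with the usual bound on the precision.
\begin{lemma}\label{sturm}
Let $\eta=F(q)(\dd q/q)^\ell$ be a non-zero holomorphic $\ell$-fold differential on $X(N)$. Then $\ord_q F\leq \ell(2g_N-1)$.
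\end{lemma}
\begin{proof}
The divisor of $\eta$ is effective of degree $\ell(2g_N-2)$, and $\ord_qF=\ord_\infty(\eta)+\ell$.
\end{proof}
Linear relations between such differentials can thus be read off from a known finite number of coefficients. All the linear algebra below is done in this way.

\begin{algorithm}[For computing a basis of $S(k)^{\Gamma_G}$ and its translates]\label{algforms}
\emph{Input}: Generators of $G$, a finite set $\Sigma\subset\GL_2^+(\Q)$, and a precision.

\emph{Steps}:
\begin{itemize}
\item[(1)] Compute a basis of $H_1(X(N),\Q)$ and a basis of the fixed space $W_\Q^{\Gamma_G}$.
\item[(2)] Among the series $\Phi_x(\om)$, with $x$ and $\om$ running through these two bases, select a maximal $k$-linearly independent family $h_1,\ldots,h_s$.
\item[(3)] Scale each $\alpha\in\Sigma$ to be integral. Using Euclid's algorithm on its first column, write $\alpha=\gamma\smat{a}{b}{0}{d}$ with $\gamma\in\SL_2(\Z)$ and $a,d>0$. For each $h_i=\Phi_x(\om)$, compute
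\begin{equation}\label{translate}
h_i|\alpha=\frac ad\sum_{n\geq1}c_n\big(\Phi_x(\om|\gamma)\big)\exp\Big(\frac{2\pi i nb}{Nd}\Big)\,\ep_{na/d}.
\end{equation}
\end{itemize}

\emph{Output}: The expansions, to the given precision, of a $k$-basis $h_1,\ldots,h_s$ of $S(k)^{\Gamma_G}$ and of all $h_i|\alpha$ with $\alpha\in\Sigma$.
\end{algorithm}
\begin{proof}
Step (1) is a finite computation, as $\Gamma_G$ acts through $G\cap\SL_2(\Z/N\Z)$. The series in Step (2) have coefficients in $k$, so they lie in $S(k)^{\Gamma_G}$ by Proposition \ref{mainprop} (a) and (b). The selection can be made by Lemma \ref{sturm}, independently of the requested precision.

To see that they span, let $f\in S(k)^{\Gamma_G}$. Then $f\in W^{\Gamma_G}=W_\Q^{\Gamma_G}\otimes\CC$, and $f=\Phi_{x_0}(f)$ by Proposition \ref{mainprop} (c). By bilinearity, $f$ is a $\CC$-linear combination of the series in Step (2). Applying a $k$-linear projection $\CC\to k$ to all Fourier coefficients makes it a $k$-linear combination.

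Finally, \eqref{translate} is Proposition \ref{mainprop} (b) followed by \eqref{triangular}. Since $\om|\gamma\in W_\Q$, its coefficients are computable elements of the $Nd$th cyclotomic field.
\end{proof}

\begin{remark}\label{smallspace}
No linear algebra in the large space $H_1(X(N),\Q)$ is really needed. The cycles $x$ only have to span it, so we may take $x=\{\infty,\delta\infty\}$ for $\delta$ in a set of generators of $\Gamma(N)$. Each $\om\in W_\Q^{\Gamma_G}$ is pulled back from $X_G$, and every integral in Steps (2) and (3) is a period of such a form over an explicit cycle. It can therefore be evaluated in $H_1(X_G(\CC),\Q)$.
\end{remark}

\subsection{The rational structure and the equations}
We recall the classical facts about the canonical map of a complex curve of genus $g\geq2$; see \cite[Chapter I, \S2 and Chapter III, \S\S2--3]{acgh}.
\begin{itemize}
\item[(C1)] If the curve is hyperelliptic, the canonical map is the quotient by the hyperelliptic involution, followed by the embedding of $\mathbb{P}^1$ as a rational normal curve. The involution acts as $-1$ on regular 1-forms, and the products of two regular 1-forms span a space of dimension $2g-1$.
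\item[(C2)] Otherwise $g\geq3$, the canonical map is an embedding, and these products span a space of dimension $3g-3>2g-1$ (Noether). The ideal of the image is generated by a quartic if $g=3$, and by quadrics and cubics if $g\geq 4$ (Petri).
\end{itemize}

\begin{algorithm}[For computing a model of $X_G/\cA$ over $\Q$]\label{algmodel}
\emph{Input}: Generators $A$ of $G$, matrices $\alpha\in\GL_2^+(\Q)$ generating $\cA$, and a precision. We assume that $X=X_G/\cA$ has genus at least 2.

\emph{Steps}:
\begin{itemize}
\item[(1)] Write each $A$ as $\gamma_A\smat{1}{0}{0}{\det A}$ modulo $N$, with $\gamma_A\in\SL_2(\Z)$. Run Algorithm \ref{algforms} for the matrices $\gamma_A$ and $\alpha$. Compute further terms whenever Lemma \ref{sturm} calls for them below.
\item[(2)] Find a $\Q$-basis $f_1,\ldots,f_g$ of the space of all $f=\sum_iz_ih_i$, with $z_i\in k$, such that
\[
\sigma_{\det A}\Big(\sum_i z_i\,h_i|\gamma_A\Big)=f\;\text{ for each }A,\qquad \sum_iz_i\,h_i|\alpha=f\;\text{ for each }\alpha.
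\]
\item[(3)] Compute the dimension of the $\Q$-span of the products $f_if_l$. If it is not $2g-1$, return bases for the homogeneous relations over $\Q$ of degrees $2$, $3$ and $4$ between $f_1,\ldots,f_g$.
\item[(4)] Otherwise put $u:=f_2/f_1$ and $y:=\dd u/f_1$. For $t=0,1,\ldots,(2g-3)(g-2)$, put
\[
v_t:=y+\sum_{i=3}^gt^{i-2}f_i/f_1,
\]
and find a non-zero polynomial $P_t$ over $\Q$ of least total degree with $P_t(u,v_t)=0$. Return a $P_t$ whose degree in the second variable is maximal.
\end{itemize}

\emph{Output}: The expansions of a basis $f_1,\ldots,f_g$ of $H^0(X,\Omega)$, and either generators for the canonical ideal of $X$ (Step (3)) or a plane equation for $X$ (Step (4)).
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The conditions in Step (2) are $\Q$-linear in $(z_i)\in k^s$, and they say that $f|A=f$ and $f|\alpha=f$. We have $f|A\in S$ by Lemma \ref{formslemma}, and $f|\alpha\in S$ because $\alpha$ is an automorphism of $X_G(\CC)$. By Lemma \ref{sturm}, it suffices to compare coefficients up to $q^{2g_N-1}$. Written in a basis of a cyclotomic field containing these coefficients, the conditions form a finite linear system over $\Q$. Since $S(k)^G\subset S(k)^{\Gamma_G}$, Lemma \ref{formslemma} shows that its solution space is $H^0(X,\Omega)$.

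The relations in Step (3) are found using Lemma \ref{sturm}. They are the kernels of the maps $\mathrm{Sym}^\ell H^0(X,\Omega)\to H^0(X,\Omega^{\otimes\ell})$, whose formation commutes with base change from $\Q$ to $\CC$. By (C1) and (C2), we stop at Step (3) exactly when $X$ is not geometrically hyperelliptic, and we then return generators for the ideal of its canonical model.

Suppose now that $X$ is geometrically hyperelliptic. By (C1), the ratios $f_i/f_1$ generate the subfield of index 2 in $\Q(X)$ fixed by the hyperelliptic involution. This involution sends $y$ to $-y$, and $y\neq0$ because $u$ is not constant. Hence $\Q(X)$ is generated over $\Q(u)$ by $y,f_3/f_1,\ldots,f_g/f_1$. The poles of $u$ are among the zeros of $f_1$, counted with multiplicity, so $[\Q(X):\Q(u)]\leq2g-2$. Besides the inclusion, there are thus at most $2g-3$ embeddings $\rho$ of $\Q(X)$ into its algebraic closure that fix $\Q(u)$. For each of them, $\rho(v_t)-v_t$ is a non-zero polynomial in $t$ of degree at most $g-2$. One of the listed values of $t$ is a root of none of these polynomials, and for that value $\Q(u,v_t)=\Q(X)$.

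Each $P_t$ is irreducible by minimality, so its degree in the second variable is $[\Q(u,v_t):\Q(u)]$. The polynomial returned therefore defines a curve with function field $\Q(X)$.

It remains to see that $P_t$ can be found. The 3-fold differential $yf_1^3=f_1^2\,\dd u$ is the Wronskian of $f_1$ and $f_2$, so it is holomorphic. Hence $f_1^3$, $uf_1^3$ and $v_tf_1^3$ are holomorphic. Relations of total degree at most $D$ between $u$ and $v_t$ correspond to homogeneous relations of degree $D$ between these three differentials, which we compute using Lemma \ref{sturm} with $\ell=3D$. We try $D=1,2,\ldots$ in turn. This stops because two functions on a curve are algebraically dependent.
\end{proof}

\begin{remark}
In the hyperelliptic case, an equation of the shape $y^2=R(u)$ exists over $\Q$ only if the canonical image $C$ has a rational point $p$. The curve $C$ has genus 0 and is cut out by the quadratic relations between the $f_i$. The classical reduction to a conic decides whether $p$ exists, and finds it if so. Choose then the basis in Step (2) so that $f_1$ and $f_2$ span the linear forms vanishing on $C$ to order at least $g-2$ at $p$. By (C1), $u$ generates $\Q(C)$. So $y^2\in\Q(u)$, and $P_0$ gives an equation of this shape.
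\end{remark}

\section{Examples}\label{sec5}
\subsection{The Klein quartic}
Let $N=7$. The space $S$ has dimension 3, with leading exponents $1$, $2$ and $4$ (see \cite[Section 1]{zywina1}). It therefore has a basis $h_1,h_2,h_4$ with $h_r=\ep_r+\cdots$ and $h_r|U=\zeta^rh_r$. On $\overline{S}$ the eigenvalues of $U$ are $\zeta^6$, $\zeta^5$ and $\zeta^3$. The average over $\nu$ in \eqref{phidef} thus sends $\eta\in W$ to $c_1(\eta)h_1$. As $c_1(\om|T_n)=c_n(\om)$, we obtain
\[
\Phi_x(\om)=\Big(\int_xh_1\Big)\,\om^{\hol}.
\]
Here the unknown operator in \eqref{key} is multiplication by a single period.

This example also shows that the average cannot be left out. Choose $x$ with $\int_x=c_2$. The unmodified series $\sum_{n\geq1}\big(\int_x\om|T_n\big)\ep_n$ then sends $h_2$ to a form with first coefficient 1. Such a form is not in the $\zeta^2$-eigenspace of $U$, so this map does not commute with $U$.

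\subsection{Three curves of level 35}
Let $X_G=X(\mathrm{b}5,\mathrm{e}7)$ be the curve of genus 15 studied in \cite[Section 5]{box}. Box computes its quotients by the involutions $\phi_7$, $w_5$ and $\phi_7w_5$, where
\[
\phi_7=\mat{3}{1}{-10}{-3},\qquad w_5=\mat{2890}{193}{-8685}{-580}.
\]
The first matrix lies in $\SL_2(\Z)$, and the second factors as
\[
w_5=\gamma\mat{5}{0}{0}{1},\qquad \gamma=\mat{578}{193}{-1737}{-580}\in\SL_2(\Z).
\]
Since $U^7\in\Gamma_G$, a form $f\in S^{\Gamma_G}$ has $c_n(f)=0$ unless $5\mid n$. By \eqref{triangular}, the conditions $f|\alpha=f$ in Step (2) of Algorithm \ref{algmodel} for the three quotients are, respectively,
\[
c_n(f)=c_n(f|\phi_7),\qquad c_{5n}(f)=5\,c_n(f|\gamma),\qquad c_{5n}(f)=5\,c_n(f|\phi_7\gamma)\qquad(n\geq1).
\]
By Remark \ref{smallspace}, all the periods required can be evaluated in the 30-dimensional space $H_1(X_G(\CC),\Q)$. We have not recomputed the equations, which are given in \cite[Theorem 5.1]{box}.

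\end{document}
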